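\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Read}{\textsc{Read}}
\newcommand{\Dec}{\textsc{Decode}}

\begin{document}
\title{Tight bounds for label-guided graph exploration\\with one bit per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent has to visit every vertex of an unknown undirected graph with anonymous vertices and local port numbers. Beforehand, a designer who knows the graph may write a read-only label on each vertex. Cohen, Fraigniaud, Ilcinkas, Korman and Peleg showed in 2005 that three label values allow a finite automaton to explore every graph. With two values, their agent needs $\bigO(\log\Delta)$ bits of memory on graphs of maximum degree~$\Delta$, and they left open whether constant memory is enough. We show that it is: a single agent with constant memory explores every suitably two-colored simple graph and halts after $\bigO(m)$ moves, where $m$ is the number of edges. We also determine the cost of making one color rare. If at most an $\eps$-fraction of the vertices may be black, then $\Theta(\log(1/\eps))$ bits of memory are necessary and sufficient, whatever the degrees are.

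The upper bound builds on the idea of Disser, Hackfeld and Klimm to store data in the positions of a few marks on a reproducible walk. We make such data readable when the marks are identical and cannot be moved, and use it as a seed from which the agent recovers arbitrarily large port numbers. The lower bound follows by joining many small traps.
\end{abstract}

\section{Introduction}

In graph exploration, an agent walks along the edges of a graph that it does not know and has to reach all of its vertices. The problem models the navigation of simple robots and software agents, and it is closely tied to space-bounded computation. When the vertices are anonymous, the agent needs $\Theta(\log n)$ bits of memory for graphs with $n$ vertices~\cite{FIPPP05,Reingold08}. A finite automaton therefore needs help from its environment.

Cohen, Fraigniaud, Ilcinkas, Korman and Peleg~\cite{CFIKP08} asked how little help is enough if it takes the form of fixed vertex labels. They showed that three values suffice: each vertex is labeled by its distance from a root modulo three. Since one value is the same as no labels, the only remaining case is that of two values, say black and white. For this case they gave an agent with $\bigO(\log\Delta)$ bits of memory, where $\Delta$ is the maximum degree. They left open whether one-bit labels can guide a finite automaton through all graphs. Zhang, Zhang and Tang~\cite{ZZT12} then showed that the fraction of black vertices can be reduced to any $\eps>0$, using $\bigO(\eps^{-1}\log\Delta)$ bits. To our knowledge, these have remained the best bounds; see the recent accounts in~\cite{HITS26,TKHES25}.

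The obstacle lies at vertices of large degree. A natural way to use one-bit labels is to spread a longer label over several vertices. But an agent that enters a vertex and inspects its neighbors loses the number of the port by which it came, and it has no room to store this number. In addition, a few vertices may be the first neighbors of very many others, so that there is no evident way to give each vertex bits of its own.

\subsection{Our results}

We settle the question of Cohen et al.\ and give tight bounds for the tradeoff between memory and the number of black vertices.

\subsubsection{Results for constant memory}

There is an agent with constant memory such that every simple graph has a black-and-white coloring on which the agent visits all vertices and halts (Corollary~\ref{cor:constant}). The coloring does not depend on the starting vertex. The agent makes $\bigO(m)$ moves on a graph with $m$ edges, as does the agent of~\cite{CFIKP08} with three label values. Hence the least number of label values that allows exploration by a finite automaton is exactly two.

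\subsubsection{Results for few black vertices}

For every $\eps\in(0,1/2]$, an agent with $\bigO(\log(1/\eps))$ bits of memory needs only $\eps n$ black vertices (Theorem~\ref{thm:upper}). Compared with~\cite{ZZT12}, the dependence on $\Delta$ disappears and the dependence on $\eps$ improves exponentially. Conversely, an agent with $s$ states needs $\Omega(n/s^4)$ black vertices on some graphs of maximum degree four (Theorem~\ref{thm:lower}). The memory bound is thus optimal up to a constant factor (Corollary~\ref{cor:tight}).

\subsection{Related work}

Rollik~\cite{Rollik80} proved that no finite team of finite automata explores all cubic graphs. Cook and Rackoff~\cite{CR80} obtained a similar result for automata with jumping pebbles, using groups in which every element has small order. For one agent, Fraigniaud et al.~\cite{FIPPP05} proved the lower bound of $\Omega(\log n)$ bits. Reingold~\cite{Reingold08} matched it by constructing the universal exploration sequences of Kouck\'y~\cite{Koucky02} in logarithmic space.

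Disser, Hackfeld and Klimm~\cite{DHK19} showed that an agent with constant memory needs $\Theta(\log\log n)$ movable, distinguishable pebbles. Their algorithm generates a walk through many distinct vertices from little memory, and treats the positions of a constant number of pebbles on this walk as a larger memory. This is our starting point. They do not consider labels assigned in advance.

The closest results to ours are those of~\cite{CFIKP08,ZZT12} stated above. The scheme of~\cite{ZZT12} also handles loops and parallel edges, which ours does not. A different line of work studies an agent without memory or ports that may recolor vertices while it moves~\cite{BFUW23,TKHES25,HITS26}. Its bounds on the number of colors are not comparable with those for fixed labels.

\subsection{Techniques and outline of the paper}

In \S~\ref{sec:model}, we define the model and recall that a deterministic automaton can be searched backwards with little extra memory (Lemma~\ref{lem:back}). This technique is due to Sipser~\cite{Sipser80} and was developed for graph-walking automata by Kunc and Okhotin~\cite{KO20}. It reduces exploration to the task of leading the agent from every vertex to one common root.

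The upper bound is proved in \S~\ref{sec:upper}. We fix a threshold $K$ that is polynomial in $1/\eps$. The agent can remember ports below $K$, and we use these ports to define permutations of the vertex set. A lemma of~\cite{DHK19} then yields walks through many distinct vertices. As in~\cite{DHK19}, a constant number of marks on such a walk stores $\Theta(\log K)$ bits by position. There, a movable pebble is used to recognize repeated visits to a vertex. We have no such pebble, so we place the marks in such a way that each of them has a different view of the others (Lemma~\ref{lem:record}).

Edges with two large ports need a second mechanism. Starting from a stored seed, the agent counts black vertices in a sequence of blocks of neighbors. Each count determines the next block, and the last count determines the desired port (Lemma~\ref{lem:decode}). All intermediate numbers are held in the agent's current port.

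The main difficulty is that the blocks for different edges compete for the same vertices. We arrange that the blocks for port $J$ use only ports below $J$. Thus every proper subset of the vertices that is closed under small ports has an outgoing edge whose blocks lie inside it. An exchange argument in the style of Haxell~\cite{Haxell95} turns this observation into a set of edges that connects the graph and whose blocks overlap little (Lemmas~\ref{lem:tree} and~\ref{lem:links}). The Lov\'asz Local Lemma then gives each block some vertices that can be colored for its sake alone (Lemma~\ref{lem:place}).

In \S~\ref{sec:lower}, we prove the lower bound. We build a trap from a group with small element orders, as in~\cite{CR80}, and show that each copy of the trap must contain a black vertex.

\section{Terminology and model}\label{sec:model}

\subsection{The graph}

Throughout, $G=(V,E)$ is a simple connected undirected graph with $n\ge2$ vertices and $m$ edges. The edges at a vertex $v$ of degree $d_v$ have \emph{ports} $0,\dots,d_v-1$. The ports are arbitrary and are part of the input. We write $v[j]$ for the neighbor behind port $j$. A \emph{dart} is a pair $(v,j)$ with $0\le j<d_v$, and its \emph{opposite} is the other dart of the same edge. A \emph{coloring} makes each vertex black or white. It may depend on $G$ and its ports, and it never changes.

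\subsection{The agent}

We use the model of~\cite{CFIKP08}. An \emph{agent} has a finite set of states, a starting state, and a transition function that does not depend on the graph. Suppose it enters $v$ through port $j$. As a function of its state, $j$, $d_v$ and the color of $v$, it either halts or chooses a new state and a port through which to leave. In the first step we put $j=0$. An agent with $s$ states has $\log s$ bits of memory. It \emph{explores} a colored graph if it visits all vertices from every starting vertex. If the colors are omitted, this is the pebble-free model of~\cite{DHK19}.

\subsection{Relationship between agents and routines}

We describe agents in smaller steps. A \emph{routine} has finitely many states, and its \emph{configuration} consists of a state and a dart $(v,j)$. We then say that it is at $v$. There are three kinds of states.
\begin{enumerate}
\item In a \emph{turning} state, the routine chooses a new state and a new dart at $v$, as a function of its state, $j$, $d_v$ and the color of $v$.
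\item In a \emph{crossing} state, it moves to the opposite dart. The new state depends only on the old one.
\item In a \emph{halting} state, it stops.
\end{enumerate}
An agent with the same states simulates every terminating run of a routine, by performing all turning steps up to the next crossing or halting state in one transition. Calling one routine from another at most multiplies their numbers of states.

\begin{lemma}[cf.~\cite{Sipser80,KO20}]\label{lem:back}
For every routine $R$ with $s$ states there is a routine with $\bigO(s)$ states that does the following. Given a halting configuration $\gamma$ of $R$, it passes through exactly those configurations from which $R$ reaches $\gamma$, and it stops at the dart of $\gamma$ after $\bigO(sm)$ steps.
\end{lemma}

\begin{proof}
Since $R$ is deterministic, these configurations form a tree with root $\gamma$, in which the parent of a configuration is its successor. The children of a configuration with state $\rho$ and dart $(v,j)$ are turning configurations at $v$ and crossing configurations at the opposite dart. We list them in a fixed order. This list is determined by $\rho$, $j$, $d_v$ and the color of $v$.

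We traverse the tree depth first, storing the state of $R$ and a direction. Going down, we move to the first child, or change direction if there is none. Going up, we stop if the state is halting. Otherwise we move to the next sibling and go down, or move to the parent if there is no next sibling. For a turning configuration, the parent and its list of children are determined by what is seen at the current dart. For a crossing configuration, we first cross the edge and remember the state. Each move in the tree takes $\bigO(1)$ steps, and the tree has at most $2sm$ nodes.
\end{proof}

Next we show how to use a set of edges that each have a short name at one end.

\begin{definition}
A \emph{pointer} is a partial function $g$ that assigns to a vertex $x$ one of its ports. It is \emph{accessible with $s$ states} in a colored graph if routines with at most $s$ states can
\begin{enumerate}
\item move from any dart at $x$ to $(x,g(x))$, or report at $x$ that $g(x)$ is undefined, and
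\item decide at any dart $(x,j)$ whether $g(x)=j$, and stop at the same dart.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:perm}
Every pointer $g$ determines two permutations of $V$, independently of the coloring. The orbits of the group they generate are the components of the graph on $V$ with the edges $\{x,x[g(x)]\}$. If $g$ is accessible with $s$ states, then routines with $\bigO(s)$ states move from any vertex to its image under either permutation or its inverse.
\end{lemma}

\begin{proof}
Call $x$ a child of $x[g(x)]$, and order the children of $v$ by their ports at $v$. Let $\alpha(v)$ be the first child of $v$ and let $\beta(x)$ be the next sibling of $x$. These are partial injections, and together they connect the same sets of vertices as $g$.

At a dart $(v,j)$, a routine decides whether $v[j]$ is a child of $v$ by crossing the edge, running the test for $g$, and crossing back. It computes $\alpha$ by scanning the ports of $v$. It computes $\beta$ and $\beta^{-1}$ by following $g$ and scanning upwards or downwards from the port of arrival. If no sibling is found, then $x$ is the last or first child, so a second scan leads back to $x$. Finally, $\alpha^{-1}(x)$ is defined exactly when $g(x)$ is defined and $\beta^{-1}(x)$ is not, and then it equals $x[g(x)]$. A successful move by $\beta^{-1}$ during this test is undone by $\beta$.

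A partial injection splits $V$ into cycles and paths. We extend $\alpha$ and $\beta$ to permutations by mapping the last vertex of each path to the first. The routine performs this move by applying the partial inverse until it is undefined. The inverse permutations are handled symmetrically.
\end{proof}

\section{Exploration algorithm}\label{sec:upper}

In this section, we construct the agent and the coloring. We fix
\[
q=2^{17},\qquad D=2^{22},\qquad K=D^k,
\]
where $k$ is an integer larger than a suitable absolute constant. A routine is \emph{small} if it has $K^{\bigO(1)}$ states. All routines depend on $k$ only, and all hidden constants are absolute.

An \emph{exploration sequence} $e_1,e_2,\dots$ prescribes a walk: in step $i$, leave the current vertex $v$ through port $(j+e_i)\bmod d_v$, where $j$ is the port of entry. We use the following consequence of Reingold's theorem.

\begin{theorem}[{\cite[Lemma~5 of the arXiv version]{DHK19}}]\label{thm:dhk}
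For every $r\ge2$ there is an exploration sequence of length $r^{\bigO(1)}$ whose walk, in every connected graph with $n$ vertices and from every starting vertex, is closed and visits at least $\min\{r,n\}$ distinct vertices.
\end{theorem}

Walks from different starting vertices may all run through the same few vertices. To prevent this, we first transfer the theorem to permutations. Let $g_j$ be the pointer with $g_j(x)=j$ whenever $j<d_x$. It is accessible with $\bigO(1)$ states in every coloring. An \emph{$r$-word} is a word whose letters are names for the $2r$ permutations of $g_0,\dots,g_{r-1}$ and their inverses. We write $vw$ for the image of $v$ under a word $w$, and $v\W=\{vw:w\in\W\}$. An \emph{$r$-component} is a component of the spanning subgraph formed by the edges that have a port below $r$. By Lemma~\ref{lem:perm}, the $r$-components are the orbits of the $r$-words.

\begin{lemma}\label{lem:words}
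There is a constant $c\ge1$ with the following property. For every $r\ge2$ there is a set $\W_r$ of at most $r^c$ $r$-words, each of length at most $r^c$, such that $|v\W_r|\ge r$ for every vertex $v$ of every graph with $n>r$.
\end{lemma}

\begin{proof}
Every $r$-component has more than $r$ vertices. Indeed, if it contains a vertex of degree at least $r$, then it contains $r$ neighbors of this vertex. Otherwise no edge leaves it, and it equals $V$.

Define an auxiliary graph on the $r$-component of $v$. For each vertex $u$ and each of the $2r$ permutations $\pi$, join $u$ to $u\pi$ by a path with two new inner vertices. This is a triangle if $u\pi=u$, so the graph is simple. Number the $4r$ ports of each old vertex in the same way, by permutation and direction. Number the two ports of each new vertex by direction.

For a fixed exploration sequence, the ports used in this graph depend neither on $G$ nor on $v$. Hence the old vertices visited are the images of $v$ under the prefixes of one fixed word. Every visited new vertex lies on a path with a visited old end, and the paths at one old vertex contain at most $8r$ new vertices. The sequence of Theorem~\ref{thm:dhk} for $(8r+1)r$ therefore visits at least $r$ old vertices. We let $\W_r$ be the corresponding set of prefixes.
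\end{proof}

We now store messages on short walks. Put $z=\lfloor2^{k/(3c)}\rfloor$ and $M=|\W_z|$, so that
\[
M\le z^c\le2^{k/3}\qquad\text{and}\qquad K\le z^{\bigO(1)}.
\]
Let $\T=(\tau_1,\dots,\tau_{M^2})$ list the words $w^{-1}w'$ with $w,w'\in\W_z$. We call $v$ \emph{near} $u$ if $v\in u\T$. This relation is symmetric, and any two vertices of a set $y\W_z$ are near each other. The \emph{zone} of $y$ is $Z(y)=y\W_z\T$. It has at most $M^3\le2^k$ vertices. Since words act as permutations, every vertex lies in $Z(y)$ for at most $2^k$ vertices $y$.

\begin{lemma}\label{lem:record}
For every integer constant $a\ge1$ there is a constant $p$ such that the following holds for large $k$. There is a small routine \Read{} that returns to its starting vertex and reports either nothing or a \emph{message} in $\{1,\dots,K^a\}$, with two properties.
\begin{enumerate}
\item It reports nothing at a white vertex, and nothing at a black vertex that is near no other black vertex.
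\item If $n>K$, then every vertex $y$ has an \emph{anchor} $u\in y\W_z$ as follows. For every message $\mu$ there is a set $X\subseteq y\W_z$ of $p$ vertices with $u\in X$ such that, whenever the black vertices of $Z(y)$ are exactly those of $X$, \Read{} reports $\mu$ at $u$ and nothing at the other vertices of~$X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\ge3$ be a constant chosen below. Fix a set $A\subseteq y\W_z$ of $z$ vertices and number them. The \emph{table} of $A$ states, for all $v\in A$ and all $i$, which element of $A$ equals $v\tau_i$, if any. Over all graphs there are at most $(z+1)^{zM^2}$ tables.

The \emph{view} of a vertex $v$ is the string of the colors of $v\tau_1,\dots,v\tau_{M^2}$. Suppose that the black vertices of $Z(y)$ form a $p$-element set $X\subseteq A$. The views of the vertices of $X$ then depend only on $X$ and the table. Call $X$ \emph{good} if these $p$ views are distinct.

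\medskip\noindent\emph{1. At least half of the sets are good.}
Draw distinct vertices $b_1,\dots,b_p$ uniformly from $A$, and condition on $b_1$ and $b_2$. For each $v\in A$ choose $\tau\in\T$ with $b_1\tau=v$ and put $\varphi(v)=b_2\tau$. Since $\tau$ is a permutation, $\varphi(v)\ne v$. If $b_1$ and $b_2$ have the same view, then for all $v\in A$ we have $v\in X$ if and only if $\varphi(v)\in X$. In particular, $X$ contains $\varphi(b_3)$ and the set $I=\varphi^{-1}(\{b_1,b_2\})$.

This is impossible if $|I|>p$. Otherwise $b_3\in I$ has probability at most $p/(z-2)$. If $b_3\notin I$, then $\varphi(b_3)$ must be one of $b_4,\dots,b_p$, which has probability at most $p/(z-3)$. Summing over all pairs, $X$ fails to be good with probability at most $p^3/(z-3)\le1/2$.

\medskip\noindent\emph{2. Assigning messages.}
The \emph{head} of a good set $X$ is its vertex $u$ with the lexicographically largest view. For each $v\in X$ take the least $i$ with $u\tau_i=v$. These $p$ indices form the \emph{signature} of $X$. For each table, fix as anchor a vertex that is the head of at least $\binom zp/(2z)$ good sets. These sets have distinct signatures.

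Choose a function $f$ from the $p$-element subsets of $\{1,\dots,M^2\}$ to the messages uniformly at random. The probability that, for some table, $f$ misses some message on the signatures just described is at most
\[
(z+1)^{zM^2}\,K^a\exp\left(-\frac{1}{2zK^a}\binom zp\right).
\]
As $M$ and $K$ are polynomial in $z$, this is less than $1$ for a suitable constant $p$ and large $k$. We fix a function $f$ that misses no message for any table. It does not depend on the graph.

\medskip\noindent\emph{3. Reading.}
At a white vertex, \Read{} reports nothing. At a black vertex $u$, it runs through $i=1,\dots,M^2$. It collects $i$ if $u\tau_i$ is black and its view differs from that of $u\tau_j$ for every $j$ collected before. It gives up when it has more than $p$ indices. If it ends with exactly $p$ indices, and none of their vertices has a larger view than $u$, it reports the value of $f$ on these indices. Otherwise it reports nothing.

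Two views are compared one position at a time, by walking from $u$ along a word and back along its inverse. So the routine stores only a constant number of indices and positions in words, and it is small. If no other black vertex is near $u$, it collects just one index. If $u$ belongs to a good set $X$ as above, it collects one index for each vertex of $X$. It then reports a message exactly when $u$ is the head, and this message is the value of $f$ on the signature. Both properties follow.
\end{proof}

A message is too short to name a large port. We use it as the seed of a longer computation. For integers $h\ge k$, $t\ge0$ and $0\le\lambda<q^h$, consider the set of ports
\[
P(h,t,\lambda)=\Bigl\{\,2^h\bigl(2\bigl((tq^h+\lambda)8^h+i\bigr)+1\bigr)\;:\;0\le i<8^h\Bigr\}.
\]
Each of these numbers determines $h$, $t$, $\lambda$ and $i$. If all these ports exist at $x$, then the $8^h$ neighbors behind them form a \emph{block of height $h$} at $x$. Its \emph{value} is the number of its black vertices modulo~$D$.

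\begin{definition}
A \emph{link} is a dart $(x,J)$ with $J\ge K$. Its \emph{height} is $L=\lfloor\log_DJ\rfloor$. For each $h$ with $k\le h\le L$, the link has two \emph{rows} of $q^h$ blocks at $x$: the \emph{ascending} blocks $P(h,0,\cdot)$ and the \emph{descending} blocks $P(h,\lfloor J/D^{h+1}\rfloor+1,\cdot)$. A \emph{lane} is an integer $\lambda$ with $0\le\lambda<q^L$. It \emph{uses} the block with index $\lambda\bmod q^h$ in each row of height $h$. Its \emph{key} is the pair $(\lambda\bmod q^k,\ J\bmod K)$.
\end{definition}

There are at most $K^2$ possible keys. The different lanes of a link are alternative ways to encode the same port.

\begin{lemma}\label{lem:decode}
The blocks of a link $(x,J)$ exist, are pairwise disjoint, and use only ports below $J$. Moreover, for every key $\kappa$ there is a routine $\Dec_\kappa$ with $\bigO(1)$ states such that the following hold.
\begin{enumerate}
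\item Started at a dart $(x,0)$, it halts at $x$ and either fails or \emph{selects} the dart at which it halts.
\item For every link $(x,J)$ and every lane with key $\kappa$, there are \emph{required values} for the blocks used by the lane. If these blocks have their required values, then $\Dec_\kappa$ selects $(x,J)$.
\item A routine with $\bigO(1)$ states decides at any dart $(x,j)$ whether $\Dec_\kappa$ selects it, and stops at the same dart.
\end{enumerate}
\end{lemma}

\begin{proof}
For a block $P(h,t,\lambda)$ of the link we have $J\ge D^h$, and hence $t+1\le J/D^{h+1}+2\le3J/D^h$. Since $D=32q$, all its ports are smaller than
\[
2^{h+1}(t+1)q^h8^h\le6J\cdot2^{-h}\le J.
\]
Different blocks use different ports. They are disjoint because $G$ is simple.

For $\kappa=(\lambda_0,J_0)$, the routine sets $h\gets k$ and $\lambda\gets\lambda_0$ and proceeds as follows. It fails as soon as it needs a port that does not exist.
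\begin{enumerate}
\item[(a)] Let $b$ be the value of $P(h,0,\lambda)$. If $b<q$, set $\lambda\gets\lambda+bq^h$, then $h\gets h+1$, and repeat~(a). Otherwise set $t\gets0$.
\item[(b)] Let $b$ be the value of $P(h,t+1,\lambda)$, and set $t\gets Dt+b$. If $h>k$, set $h\gets h-1$, then $\lambda\gets\lambda\bmod q^h$, and repeat~(b).
\item[(c)] Select the dart with port $Kt+J_0$.
\end{enumerate}
To learn the color of a neighbor, the routine crosses the edge, notes the color, and crosses back. It is then at the same dart as before, and the port of this dart determines the current block and the position in it. So the state holds only the current step and a counter modulo $D$. The routine halts because $h$ increases in~(a) and decreases in~(b).

For a lane $\lambda$ of a link of height $L$, we require the value $\lfloor\lambda/q^h\rfloor\bmod q$ of the ascending block of height $h<L$, and the value $q$ of the ascending block of height $L$. Step~(a) then ends with $h=L$ and has recovered the lane. Of the descending block of height $h$ we require the value $\lfloor J/D^h\rfloor\bmod D$. By induction, step~(b) at height $h$ starts with $t=\lfloor J/D^{h+1}\rfloor$ and ends with $t=\lfloor J/D^h\rfloor$. Thus step~(c) selects port $J$.

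For the last property, define the \emph{base} of a configuration as its current vertex, or as the other end of its dart if the routine is just inspecting a neighbor. No step changes the base. We apply Lemma~\ref{lem:back} to the configuration that selects $(x,j)$, and note whether the search meets the starting state at port $0$. Such a configuration has base $x$, so this happens exactly when the run from $(x,0)$ selects $(x,j)$.
\end{proof}

Our next task is to choose links that connect the $K$-components. We use a spanning-tree form of Haxell's condition for independent transversals~\cite{Haxell95}. Extensions of this condition to matroids are due to Aharoni and Berger~\cite{AB06}. We include a direct proof of the version we need.

\begin{lemma}\label{lem:tree}
Let $H$ be a finite multigraph with a reflexive and symmetric \emph{conflict} relation on its edges. Suppose that for every partition of the nodes into $r\ge2$ classes and every set $Y$ of fewer than $2r$ edges, some edge joins two different classes and conflicts with no edge of $Y$. Then $H$ has a spanning tree in which no two distinct edges conflict.
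\end{lemma}

\begin{proof}
Assume that there is no such tree. Consider a conflict-free forest $F$ on all nodes with as many edges as possible, together with a possibly empty sequence of edges $e_1,\dots,e_t$. Let $B_i$ be the set of edges of $F$ that conflict with $e_i$, and let $F_i=F\setminus(B_1\cup\dots\cup B_i)$. We demand that
\begin{enumerate}
\item[(a)] $e_i$ joins two components of $F_{i-1}$,
\item[(b)] for $j<i$, the edge $e_i$ conflicts neither with $e_j$ nor with an edge of $B_j$, and
\item[(c)] $B_i\ne\emptyset$ for $i<t$.
\end{enumerate}
By~(b), the sets $B_i$ are disjoint, so $t\le|F|+1$. Choose $F$ and the sequence such that the vector $(|B_1|,\dots,|B_t|,\infty)$ is lexicographically smallest.

Suppose that no $B_i$ is empty. The forest $F_t$ has $r\ge2+\sum_i|B_i|$ components, and the set $Y=\bigcup_i(B_i\cup\{e_i\})$ has fewer than $2r$ edges. The hypothesis gives an edge that extends the sequence. This makes the vector smaller, a contradiction.

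Hence $t\ge1$ and $B_t=\emptyset$. By the maximality of $F$, the ends of $e_t$ are connected in $F$. Let $i$ be the least index such that they are not connected in $F_i$. Then $1\le i<t$, and the path between them lies in $F_{i-1}$ and contains an edge $e\in B_i$. The forest $F'=F-e+e_t$ is conflict-free and has the same size as $F$. For $j<i$, the forests $F_j-e+e_t$ and $F_j$ have the same components. So $e_1,\dots,e_i$ satisfies (a)--(c) for $F'$, with the sets $B_1,\dots,B_{i-1},B_i\setminus\{e\}$. Again the vector is smaller, a contradiction.
\end{proof}

For the next two lemmas, let $n>K$. Choose a maximal set of vertices $\ell$, called \emph{leaders}, for which the sets $\ell\W_K$ are pairwise disjoint. There are at most $n/K$ leaders. For each vertex $x$, fix a leader $\ell(x)$ such that $x\W_K$ meets $\ell(x)\W_K$. It lies in the $K$-component of $x$, and every leader is its own leader.

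\begin{lemma}\label{lem:links}
There is a set $\mathcal L$ of links, and for each of them a set of \emph{reserved} blocks, such that the following hold.
\begin{enumerate}
\item The edges of the links in $\mathcal L$ and the edges with a port below $K$ together connect $V$.
\item For every leader $\ell$, at most four links $(x,J)\in\mathcal L$ have $\ell(x)=\ell$.
\item In every row of height $h$ of a link in $\mathcal L$, at least $(1-2^{-h})q^h$ blocks are reserved.
\item Every vertex lies in at most $32^h$ reserved blocks of height $h$, counted over all links in $\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give every leader four \emph{leader slots}, and give every vertex $32^h$ \emph{slots of height $h$} for each $h\ge k$. We define a multigraph $H$ whose nodes are the $K$-components. An edge of $H$ consists of
\begin{itemize}
\item a link $(x,J)$ between two different $K$-components, which are the ends of the edge,
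\item a leader slot of $\ell(x)$,
\item a choice of at least $(1-2^{-h})q^h$ reserved blocks in each row of each height $h$, and
\item for every vertex in a reserved block of height $h$, one of its slots of height $h$.
\end{itemize}
Two edges conflict if they take a common slot. A conflict-free spanning tree has all four properties, so it suffices to check the hypothesis of Lemma~\ref{lem:tree}.

Fix a partition into $r\ge2$ classes, viewed as subsets of $V$, and a set $Y$ of fewer than $2r$ edges. A vertex is \emph{$h$-full} if $Y$ takes all its slots of height $h$. Call a class \emph{spoiled} if it contains a leader whose four slots are all taken by $Y$, or if for some $h$ it contains at least $2^{-h}q^h$ vertices that are $h$-full. Fewer than $r/2$ classes are spoiled for the first reason. An edge takes at most $2q^h8^h$ slots of height $h$. So the number of classes spoiled for the second reason is at most
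\[
\sum_{h\ge k}\frac{2r\cdot2q^h8^h}{32^h\cdot2^{-h}q^h}=4r\sum_{h\ge k}2^{-h}\le\frac r2.
\]

Hence some class $C$ is not spoiled. Take a vertex $x\in C$ with a neighbor outside $C$, and let $J$ be the least port of $x$ that leaves $C$. Since $C$ is a union of $K$-components, we have $J\ge K$ and $\ell(x)\in C$. By Lemma~\ref{lem:decode}, the blocks of $(x,J)$ are disjoint subsets of $C$. In a row of height $h$, therefore, fewer than $2^{-h}q^h$ blocks contain an $h$-full vertex. We reserve all other blocks and take only slots that $Y$ does not take. This gives the required edge.
\end{proof}

It remains to choose the lanes and the places for the messages. We use the Lov\'asz Local Lemma in the following form. Consider finitely many events $B$, each determined by a nonempty subset $\operatorname{var}(B)$ of a family of independent random variables. If every variable $\xi$ satisfies
\begin{equation}\label{eq:lll}
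\sum_{B:\ \xi\in\operatorname{var}(B)}2^{|\operatorname{var}(B)|}\Pr[B]\le\frac12,
\end{equation}
then with positive probability none of the events occurs. This is the general lemma~\cite[Lemma~5.1.1]{AS16} with the weights $x_B=2^{|\operatorname{var}(B)|}\Pr[B]$, because by~\eqref{eq:lll} the product of $1-x_B$ over the events involving one variable is at least $1/2$.

\begin{lemma}\label{lem:place}
One can choose a \emph{site} $y_\ell\in\ell\W_K$ for each leader $\ell$, a lane for each link in $\mathcal L$, and $D-1$ distinct vertices, called \emph{switches}, in each block used by these lanes, such that the following hold.
\begin{enumerate}
\item The zones $Z(y_\ell)$ are pairwise disjoint and contain no switch.
\item A switch of a block of height $h$ lies in no other used block of height at most $h$. Here blocks of different links count as different.
\item No two distinct switches are near each other.
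\end{enumerate}
\end{lemma}

\begin{proof}
We use one random variable for each leader and one for each link. A leader $\ell$ chooses its site uniformly from $\ell\W_K$. A link chooses uniformly among the lanes that use only reserved blocks. These make up a fraction of at least $1-2\sum_{h\ge k}2^{-h}\ge1/2$ of its lanes.

The \emph{pieces} of a link are its reserved blocks. The pieces of a leader are the zones of its possible sites, and we assign them height $k$. A value of a variable \emph{activates} the blocks used by the lane, or the zone of the site. Every value activates at most two pieces of each height. A piece of height $h$ has at most $8^h$ vertices and is active with probability at most $2q^{-h}$. Every vertex lies in at most $2\cdot32^h$ pieces of height $h$. As $32/q=2^{-12}$, we obtain for every vertex $v$ and every real $g$
\begin{equation}\label{eq:load}
\sum_{\substack{\text{pieces }Q\ni v\\ \text{of height at least }g}}\Pr[Q\text{ is active}]\le8\cdot2^{-12g}.
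\end{equation}
Put $\eta=8\cdot2^{-12k}$. We exclude two kinds of events and then pick the switches.

\medskip\noindent\emph{1. Pieces of similar height.}
Take two intersecting pieces of different variables whose heights $g$ and $h$ satisfy $h/3<g\le h$. It is a bad event that both are active. Fix a variable $\xi$. The probabilities of its pieces of height $h$ sum to at most $2$, and each of them is paired only with pieces of height more than $h/3$. By~\eqref{eq:load}, these events contribute at most
\[
4\sum_{h\ge k}2\cdot8^h\cdot8\cdot2^{-4h}=2^{7-k}
\]
to the sum~\eqref{eq:lll}.

\medskip\noindent\emph{2. Pieces of much smaller height.}
Cut each reserved block of height $h$ into $2^h$ \emph{segments} of $4^h$ vertices, and order each segment. For a variable $\xi$ and a value $\omega$, let $C_h(\xi,\omega)$ be the union of the pieces of height at most $h/3$ that $\omega$ activates. It has at most $2\sum_{0\le g\le h/3}8^g<3\cdot2^h$ vertices.

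A \emph{witness} for a segment $S$ of height $h$ is a sequence $(\xi_1,\omega_1),\dots,(\xi_h,\omega_h)$ with distinct variables such that, for each $i$, the set $C_h(\xi_i,\omega_i)$ contains the first vertex of $S$ outside $\bigcup_{j<i}C_h(\xi_j,\omega_j)$. For each witness, it is a bad event that $\xi_i=\omega_i$ for all $i$. Given the first $i-1$ pairs, the probabilities $\Pr[\xi_i=\omega_i]$ of all possible $i$-th pairs sum to at most $\eta$, by~\eqref{eq:load}.

Fix $\xi$, $\omega$ and $h$. At most $3\cdot2^h\cdot32^h$ segments of height $h$ meet $C_h(\xi,\omega)$. For each of them, the witnesses that contain $(\xi,\omega)$ have total probability at most $h\eta^{h-1}\Pr[\xi=\omega]$. Each such event involves $h$ variables. So these events contribute at most
\[
\sum_{h\ge k}3h\cdot128^h\eta^{h-1}
\]
to the sum~\eqref{eq:lll}. Both contributions tend to $0$ as $k$ grows. We may thus fix sites and lanes for which no bad event occurs. In particular, the active zones are pairwise disjoint.

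\medskip\noindent\emph{3. Choosing the switches.}
Let $Q$ be an active block of height $h$. Call a vertex of $Q$ \emph{free} if it lies in no other active piece of height at most $h$. We claim that each segment of $Q$ contains a free vertex. Other active pieces with a height in $(h/3,h]$ do not meet $Q$, by the first kind of events and by Lemma~\ref{lem:decode}. Suppose that the active pieces of height at most $h/3$ cover a segment. We then repeatedly take a variable whose active pieces of these heights cover the first vertex not yet covered. Since $(h-1)\cdot3\cdot2^h<4^h$, this can be done $h$ times, and it yields a witness whose event occurs. This proves the claim.

So each active block has at least $2^k$ free vertices. They lie in no active zone, and no vertex is free for two blocks. As $M^2\le2^{2k/3}$, we can pick $D-1$ disjoint sets of $8M^2$ free vertices in each block. From each set we choose one switch, uniformly and independently. For two near vertices in different sets, it is a bad event that both are chosen. The sum~\eqref{eq:lll} is at most $8M^2\cdot M^2\cdot4/(8M^2)^2=1/2$. Hence there is a choice in which no two distinct switches are near.
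\end{proof}

We can now assemble the coloring and the agent.

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1/2]$ there is an agent with $\bigO(\log(1/\eps))$ bits of memory such that the following holds. Every graph has a coloring with at most $\eps n$ black vertices on which the agent, from every starting vertex, visits all vertices and halts after at most $\eps^{-\bigO(1)}m$ moves.
\end{theorem}

\begin{proof}
Let $k$ be the maximum of $\lceil\log(1/\eps)\rceil$ and a sufficiently large constant. Then $K=\eps^{-\bigO(1)}$, so it suffices to give a small routine. Assume first that $n>K$, and take the links, sites, lanes and switches of Lemmas~\ref{lem:links} and~\ref{lem:place}.

\medskip\noindent\emph{1. The messages.}
Two links at the same vertex have different keys. Otherwise their lanes would use the same ascending block of height $k$, contrary to Lemma~\ref{lem:place}(2). For each key $\kappa$ we can therefore define a pointer $g_\kappa$, by putting $g_\kappa(x)=J$ if $(x,J)\in\mathcal L$ and its lane has key $\kappa$. Let $\Pi$ consist of names for the permutations of $g_0,\dots,g_{K-1}$ and of all $g_\kappa$, and for their inverses. By Lemmas~\ref{lem:perm} and~\ref{lem:links}(1), the group generated by $\Pi$ is transitive on $V$.

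Let $\U=\W_K\W_K^{-1}\W_K\W_z$. A message will consist of at most four pairs of a word in $\U$ and a key, together with a triple in $\U\times\Pi\times\U$ or a root flag. There are at most $K^a$ such messages for an absolute constant $a$. We apply Lemma~\ref{lem:record} with this constant and let $u_\ell$ be the anchor of the site $y_\ell$. For every vertex $x$ there is a word $w_x\in\U$ with
\[
xw_x=u_{\ell(x)}.
\]
Its first two factors lead to $\ell(x)$, the third leads to the site, and the fourth to the anchor.

Join the leaders $\ell(x)$ and $\ell(x\pi)$ for all $x\in V$ and $\pi\in\Pi$. By transitivity, this graph on the leaders is connected. Fix a rooted spanning tree of it. The message of a leader $\ell$ lists the pair $(w_x,\kappa)$ for each link $(x,J)\in\mathcal L$ with $\ell(x)=\ell$, where $\kappa$ is its key. By Lemma~\ref{lem:links}(2), there are at most four pairs. If $\ell$ is the root, the message also contains the root flag. Otherwise it contains a triple $(w_x,\pi,w_{x\pi})$ such that $\ell(x)=\ell$ and $\ell(x\pi)$ is the parent of $\ell$. Nothing defined so far depends on the coloring.

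\medskip\noindent\emph{2. The coloring.}
Start with all vertices white. For each leader $\ell$, blacken the $p$ vertices of $y_\ell\W_z$ that Lemma~\ref{lem:record} provides for its message. Then go through the used blocks in order of increasing height. In each block, blacken between $0$ and $D-1$ of its switches so that it has its required value. By Lemma~\ref{lem:place}(2), these switches were still white, and blackening them changes no block treated earlier. In the end, all used blocks have their required values.

By Lemma~\ref{lem:place}(1), the only black vertices in $Z(y_\ell)$ are the $p$ vertices chosen for $\ell$. A switch is not near any of these vertices, since it lies outside the zone, and it is not near another switch. Consequently, \Read{} reports the message of $\ell$ at $u_\ell$ for each leader $\ell$, and it reports nothing anywhere else.

A link of height at least $h$ has at least $q^h$ reserved blocks of height $h$. By Lemma~\ref{lem:links}(4), there are at most $32^hn/(8q)^h=2^{-15h}n$ such links. For large $k$, the number of black vertices is therefore at most
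\[
\frac{pn}{K}+2D\sum_{h\ge k}2^{-15h}n\le2^{-k}n\le\eps n.
\]

\medskip\noindent\emph{3. Using the links.}
We show that each $g_\kappa$ is accessible by small routines. To decide whether $g_\kappa(x)$ is defined, run through all $w\in\U$. Move to $xw$, call \Read{}, and return along $w^{-1}$. Answer yes if, for some $w$, the message found lists $(w,\kappa)$. This happens for $w=w_x$ if $g_\kappa(x)$ is defined. Conversely, if the message at $xw$ lists $(w,\kappa)$ on behalf of a link at $x'$, then $x'w=xw$, and hence $x'=x$.

If the answer is yes, $\Dec_\kappa$ leads to the dart $(x,g_\kappa(x))$. To test at a dart $(x,j)$ whether $g_\kappa(x)=j$, first run the test of Lemma~\ref{lem:decode}(3). If it is negative, answer no; the routine is still at $(x,j)$. If it is positive, decide whether $g_\kappa(x)$ is defined, return to $(x,j)$ by running $\Dec_\kappa$, and report the result. By Lemma~\ref{lem:perm}, small routines can now apply every permutation in~$\Pi$.

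\medskip\noindent\emph{4. The exploration.}
Consider the following routine, started at a dart $(v,0)$. It tries the words $w\in\U$ until \Read{} reports a message at $vw$. As long as the current message contains a triple $(w,\pi,w')$, it moves along $w^{-1}\pi w'$, which leads to the anchor of the parent, and calls \Read{} again. When it reads the root flag, it turns to port $0$ and halts in a fixed state. Subroutine calls are nested only to constant depth, so this routine is small. Its run does not repeat a configuration and thus takes at most $K^{\bigO(1)}m$ steps.

For every $v$, the run ends in the same configuration $\gamma$. The agent executes this routine and then applies Lemma~\ref{lem:back} to $\gamma$. The backward search passes through the starting configuration at $(v,0)$ for every vertex $v$, and it stops after $K^{\bigO(1)}m$ steps.

Finally, if $n\le K$, we leave all vertices white. The agent recognizes this case because its initial search finds no message. It then follows the sequence of Theorem~\ref{thm:dhk} for $r=K$ and halts.
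\end{proof}

Taking $\eps=1/2$ answers the question of Cohen et al.

\begin{corollary}\label{cor:constant}
There is an agent with constant memory such that every graph, of arbitrary maximum degree, has a labeling with one bit per vertex on which the agent explores the graph and halts after $\bigO(m)$ moves.
\end{corollary}

\begin{remark}
As in~\cite{CFIKP08,DHK19}, memory means the state that the agent carries along edges, and a transition may depend arbitrarily on the port and the degree. The routine $\Dec_\kappa$ uses this freedom for elementary arithmetic on the current port. We do not know whether Corollary~\ref{cor:constant} holds for agents that can only change the port by a constant offset and recognize port $0$. Also, our proof shows that the coloring exists, but we do not claim a polynomial-time algorithm that finds it.
\end{remark}

\section{Lower bound on the number of black vertices}\label{sec:lower}

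We now show that the memory in Theorem~\ref{thm:upper} cannot be reduced by more than a constant factor, even if the agent does not have to halt.

For $N\ge2$, let $H_N$ be the graph on $\mathbb Z_N^2\times\{0,1\}$ defined as follows. Put $e_0=(0,0)$, $e_1=(1,0)$ and $e_2=(0,1)$. For all $b\in\mathbb Z_N^2$ and $i\in\{0,1,2\}$, join $(b,0)$ to $(b+e_i,1)$ by an edge with port $i$ at both ends. This graph is simple, connected and cubic. Fix an edge $\{v_1,v_2\}$ with port~$0$.

\begin{lemma}\label{lem:trap}
Consider an agent with $s$ states, let $N=10s^2$, and color $H_N$ white. Some vertex of $H_N$ lies on none of the $2s$ walks that the agent makes after entering $v_1$ or $v_2$ through port $0$ in one of its states.
\end{lemma}

\begin{proof}
All vertices have the same degree and color, and every edge has the same port at both ends. So the pair of state and port of entry determines the next such pair. There are $3s$ pairs. Hence, after fewer than $3s$ moves, the agent has halted or its sequence of pairs has become periodic with period at most $3s$.

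A port sequence of even length translates all vertices on one side of $H_N$ by the same vector. After $2N$ periods, the agent is therefore back at the same vertex with the same pair. Each walk thus visits at most $3s+6sN\le9sN$ vertices. All $2s$ walks together visit at most $18s^2N<2N^2$ vertices.
\end{proof}

\begin{theorem}\label{thm:lower}
For every agent with $s$ states and every $t\ge1$, there is a graph of maximum degree at most four with $n=t(200s^4+1)$ vertices such that every coloring on which the agent explores the graph has at least $t\ge n/(201s^4)$ black vertices.
\end{theorem}

\begin{proof}
Take $t$ copies of $H_N$ with $N=10s^2$. In each copy, subdivide the edge $\{v_1,v_2\}$ by a new vertex, keeping the ports at $v_1$ and $v_2$. Join the $t$ new vertices by a path, number their ports arbitrarily, and start the agent at one of them.

Suppose that one copy of $H_N$ is entirely white. The agent enters this copy only at $v_1$ or $v_2$ through port $0$. Until it leaves again, it follows one of the walks of Lemma~\ref{lem:trap}. Some vertex of the copy is then never visited. So every copy contains a black vertex.
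\end{proof}

An agent that always manages with $\eps n$ black vertices thus has at least $(201\eps)^{-1/4}$ states. Together with Theorem~\ref{thm:upper}, this determines the tradeoff.

\begin{corollary}\label{cor:tight}
As $\eps\to0$, the memory that is necessary and sufficient for an agent to explore every graph with the help of at most $\eps n$ black vertices is $\Theta(\log(1/\eps))$ bits.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AB06}
R.~Aharoni and E.~Berger.
The intersection of a matroid and a simplicial complex.
\emph{Trans. Amer. Math. Soc.}, 358:4895--4917, 2006.

\bibitem{AS16}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}.
Wiley, 4th edition, 2016.

\bibitem{BFUW23}
H.-J. B\"ockenhauer, F.~Frei, W.~Unger, and D.~Wehner.
Zero-memory graph exploration with unknown inports.
arXiv:2301.13860, 2023.

\bibitem{CFIKP08}
R.~Cohen, P.~Fraigniaud, D.~Ilcinkas, A.~Korman, and D.~Peleg.
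Label-guided graph exploration by a finite automaton.
\emph{ACM Trans. Algorithms}, 4(4), 2008. Preliminary version in ICALP 2005.

\bibitem{CR80}
S.~A. Cook and C.~W. Rackoff.
Space lower bounds for maze threadability on restricted machines.
\emph{SIAM J. Comput.}, 9(3):636--652, 1980.

\bibitem{DHK19}
Y.~Disser, J.~Hackfeld, and M.~Klimm.
Tight bounds for undirected graph exploration with pebbles and multiple agents.
\emph{J. ACM}, 66(6), 2019. arXiv:1805.03476.

\bibitem{FIPPP05}
P.~Fraigniaud, D.~Ilcinkas, G.~Peer, A.~Pelc, and D.~Peleg.
Graph exploration by a finite automaton.
\emph{Theoret. Comput. Sci.}, 345(2--3):331--344, 2005.

\bibitem{Haxell95}
P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs Combin.}, 11:245--248, 1995.

\bibitem{HITS26}
S.~Hiraoka, S.~Imori, S.~Takahashi, and Y.~Sudo.
Color complexity of recolorable graph exploration: Upper and lower bounds via block structure.
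arXiv:2609.14356, 2026.

\bibitem{Koucky02}
M.~Kouck\'y.
Universal traversal sequences with backtracking.
\emph{J. Comput. System Sci.}, 65(4):717--726, 2002.

\bibitem{KO20}
M.~Kunc and A.~Okhotin.
Reversibility of computations in graph-walking automata.
\emph{Inform. and Comput.}, 275, 2020.

\bibitem{Reingold08}
O.~Reingold.
Undirected connectivity in log-space.
\emph{J. ACM}, 55(4), 2008.

\bibitem{Rollik80}
H.~A. Rollik.
Automaten in planaren Graphen.
\emph{Acta Inform.}, 13:287--298, 1980.

\bibitem{Sipser80}
M.~Sipser.
Halting space-bounded computations.
\emph{Theoret. Comput. Sci.}, 10(3):335--338, 1980.

\bibitem{TKHES25}
S.~Takahashi, H.~Kanaya, S.~Hiraoka, R.~Eguchi, and Y.~Sudo.
Recolorable graph exploration by an oblivious agent with fewer colors.
arXiv:2505.02789, 2025.

\bibitem{ZZT12}
M.~Zhang, Y.~Zhang, and J.~Tang.
Label-guided graph exploration with adjustable ratio of labels.
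arXiv:1204.2955, 2012.

\end{thebibliography}
\end{document}
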